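# Holomorphic projections and the maximum principle on Liouville sectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every Liouville sector with corners carries a compatible almost complex structure, smooth up to the boundary, that makes all boundary projections holomorphic and admits a plurisubharmonic exhaustion. The boundary maximum principle holds for all cylindrical Lagrangians. When the boundary is smooth, we also construct a cylindrical structure with holomorphic projection and a plurisubharmonic exhaustion that is linear at infinity. This strengthens a theorem of Oh and answers a question of Ganatra–Pardon–Shende. In general one can require neither contact type nor strict plurisubharmonicity.

## 1. Introduction

### Setting

Let $(M,\lambda)$ be a Liouville sector, with $\omega=d\lambda$ and Liouville field $Z$. "Near infinity" means outside a compact set, and "cylindrical" means $Z$-invariant near infinity. An exhaustion is a smooth function with compact sublevel sets. Fix a positive exhaustion $r$ with $Zr=r$ near infinity. Cylindrical Lagrangians are assumed properly embedded and disjoint from $\partial M$.

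Put $d^cf=d^c_Jf=-df\circ J$. A function $f$ is *plurisubharmonic* (psh) if $dd^cf(v,Jv)\ge0$ for all $v$.

We use two standard normal forms.

**(N1) Corners** [GPS2, §12]. Suppose the faces $H_1,\dots,H_m$ of $M$ form a sectorial collection. For every small $a>0$ there are closed collars $N_i$ of $H_i=\{R_i=0\}$ and projections
$$z_i=R_i+\sqrt{-1}\,I_i:N_i\to\mathbb S=[0,a]\times\mathbb R,$$
with $ZR_i=0$ and $ZI_i=I_i$ near infinity. For each set of indices $S$ there is a product decomposition
$$N_S:=\bigcap_{i\in S}N_i=F_S\times\mathbb S^S,\qquad \omega=\omega_{F_S}+\sum_{i\in S}dR_i\wedge dI_i,$$
where $F_S=\{z_S=0\}$. For $j\notin S$, the set $N_j\cap N_S$ and the function $z_j$ on it are pulled back from $F_S$.

**(N2) Smooth boundary** [GPS1, Prop. 2.25]. A cylindrical neighbourhood of $\partial M$ is identified with a cylindrical neighbourhood of the boundary of
$$\big(F\times\mathbb C_{\mathrm{Re}\ge0},\ \lambda_F+\tfrac12(R\,dI-I\,dR)+df\big).$$
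Here $F$ is a Liouville manifold, $f$ is supported over a compact subset of $F$, and $f$ equals a function $f_\pm$ on $F$ when $\pm I$ is large. Write $\pi=R+\sqrt{-1}\,I$.

### Previous results

Ganatra, Pardon and Shende use cylindrical compatible structures that make $\pi$ holomorphic. They obtain the contact type condition $d^cr=\lambda$ only over a compact subset of the interior of $\partial_\infty M$. They write [GPS1, §2.10.3]:

> "It could be an important technical advance to identify a reasonable class of almost complex structures on Liouville sectors which make $\pi$ holomorphic and with respect to which one can prove a maximum principle."

The strongest result I know in this direction is [Oh, Theorem 1.1]. It asserts that a sector with corners has a *tame* $J$ on $\operatorname{Int}M$ and a psh exhaustion, defined near $\partial M\cup\partial_\infty M$, for which the strong maximum principle applies with cylindrical Lagrangian boundary conditions. That $J$ is not defined on $\partial M$, and holomorphicity of the projection is explicitly given up.

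### New results

**Theorem A.** Let $M$ be a Liouville sector with corners as in (N1), and let $0\le s<\frac12$. There are an $\omega$-compatible $J$, smooth on all of $M$, and an exhaustion $\psi:M\to[1,\infty)$ such that:

1. each $z_i$ is $J$-holomorphic on $\{R_i\le\frac a{32}\psi^{-s}\}$;
2. $\psi$ is psh on all of $M$;
3. near infinity, $d^c\psi=\lambda$ outside $\bigcup_i\{R_i\le\frac a4\psi^{-s}\}$, and $\psi=r$ outside $\bigcup_iN_i$.

For $s=0$ the projections are holomorphic on cylindrical collars. For $s>0$ the exceptional set in (3) meets each cylindrical Lagrangian in a compact set.

**Corollary.** Take $s>0$. There is a psh exhaustion $\Psi$ of $\operatorname{Int}M$ such that $d^c\Psi=\lambda$ near each cylindrical Lagrangian $L$, outside a compact subset of $L$.

Consequently, for cylindrical Lagrangians $L_0,\dots,L_k$ there is a constant $c$ with the following property. Let $u:\Sigma\to\operatorname{Int}M$ be a nonconstant connected $J$-holomorphic curve, each of whose boundary components lies on some $L_j$. If $\Psi\circ u\le c'$ outside a compact subset of $\Sigma$, then $\Psi\circ u\le\max(c,c')$ everywhere.

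This contains all three conclusions of [Oh, Theorem 1.1]. In addition, $J$ is compatible, extends over the boundary and corners, and makes every projection holomorphic.

The next theorem stays inside the class of structures used in [GPS1].

**Theorem B.** Let $M$ be as in (N2), and let $U$ be any cylindrical neighbourhood of $\partial M$. There are a **cylindrical** $\omega$-compatible $J$ on $M$ and a psh exhaustion $\psi$ of $M$ such that:

1. $\pi$ is holomorphic on a cylindrical neighbourhood of $\partial M$;
2. $Z\psi=\psi$ near infinity;
3. $d^c\psi=\lambda$ near infinity outside $U$.

In both theorems a single $\psi$ works for a contractible class of structures $J$, including domain-dependent families (§6). The following obstructions show that the natural further strengthenings fail.

**Theorem C.** Let $M^{2n}$ have smooth boundary, with fibre $F$.

1. Suppose a compatible $J$ makes $\pi$ holomorphic near $\partial M$ and satisfies $d^cr=\lambda$ near infinity, for some choice of $r$. Then every component of $F$ is diffeomorphic to $\mathbb R^{2n-2}$.
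2. Suppose $J$ makes the projection of (N1) or (N2) holomorphic near $\partial M$, and some exhaustion of $M$ is strictly psh near infinity. Then $H_k(F)=0$ for $k>n-1$. There are sectors for which this vanishing fails.
3. Let $M=T^*Q$ with its canonical form, where $Q$ is compact and $\partial Q\ne\emptyset$. No function that blows up along $\partial M$ satisfies $d^c_J\Psi=\lambda$ on a deleted neighbourhood of $\partial M$, for any $J$.

The abstract of [Oh] asserts that the identity in C(3) can be achieved on every sector, and the proof given there passes through that assertion. By C(3) it fails already for $T^*[0,1]$. No result of [Oh] is used below. Our results concern holomorphic curves, and we make no claim about Hamiltonian-perturbed equations.

**Method.** If the projection is holomorphic, the equation $d^c\psi=\lambda$ forces the Liouville form of the fibre to have a potential. Such a potential need not exist near the core of the fibre. We let the Levi form degenerate there, and restore it using a cutoff $\chi$ with $|d\chi|^2\le C\chi$. This is in the spirit of the deformations of foliations into contact structures in [ET]. The regularized maximum, polar decomposition and Cayley transform used below are standard tools.

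## 2. Preliminaries

Define $V_\beta$ and $X_f$ by $\iota_{V_\beta}\omega=\beta$ and $\iota_{X_f}\omega=-df$. For a compatible $J$, with metric $g_J=\omega(\cdot,J\cdot)$,
$$d^c_Jf=\beta\iff V_\beta=\nabla f\iff JV_\beta=X_f.\tag{1}$$
Holomorphicity of $z_i$ is the case $d^cR_i=dI_i$, that is, $J\partial_{R_i}=\partial_{I_i}$.

If $df(V_\beta)=\omega(V_\beta,X_f)>0$, then (1) has a compatible solution. Indeed, (1) defines $J$ on the span of $V_\beta$ and $X_f$, and any compatible structure on the symplectic complement will do.

**Lemma 1 (averaging).** Compatible structures $J_\nu$ and weights $t_\nu\ge0$ with $\sum t_\nu=1$ determine, smoothly and naturally, a compatible $J$ with $g_J\le\sum t_\nu g_{J_\nu}$. If $J_\nu V=V'$ whenever $t_\nu>0$, then $JV=V'$.

*Proof.* Put $g=\sum t_\nu g_{J_\nu}$, write $\omega=g(A\cdot,\cdot)$, and let $J=A(-A^2)^{-1/2}$. Cauchy–Schwarz gives $|\omega(v,v')|\le|v|_g|v'|_g$. Hence $\|A\|_g\le1$, and $g_J=g((-A^2)^{1/2}\cdot,\cdot)\le g$. The last hypothesis gives $AV=V'$ and $AV'=-V$, so $JV=V'$. ∎

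Thus local solutions of any collection of conditions (1) can be glued by a partition of unity.

Call $g$ *Lyapunov* for a vector field $Y$ if $g\ge0$, $Yg\ge0$, $Yg>0$ wherever $g>0$, and $g-Yg$ is bounded above.

**Lemma 2.** Let $(F,d\mu)$ be symplectic, possibly with corners, with $V_\mu$ tangent to all faces. Let $r$ be an exhaustion with $V_\mu r=r$ near infinity. Then the core $\mathfrak c$, the set of points with bounded forward orbit, is compact and invariant. There are functions $\hat r$ and $g$, equal to $r$ near infinity and with zero set $\mathfrak c$, such that:

- $\hat r$ is continuous, and off $\mathfrak c$ it is smooth with $V_\mu\hat r=\hat r$;
- $g$ is smooth and Lyapunov for $V_\mu$.

*Proof.* The flow $\mathrm{fl}^t$ is complete, and $\mathfrak c=\bigcap_{t\ge0}\mathrm{fl}^{-t}\{r\le c\}$ for large $c$. Extend $r$ from $\{r\ge c\}$ homogeneously along the flow, and by zero on $\mathfrak c$. This gives $\hat r$.

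Choose smooth $\kappa_l$ vanishing on $[0,1/l]$, with $\kappa_l'>0$ on $(1/l,\infty)$. For sufficiently small $c_l>0$, both $\kappa=\sum c_l\kappa_l$ and $\sum c_l\kappa_l(\hat r)$ converge in $C^\infty_{\rm loc}$, and $\kappa(1)<1$. Modify $\kappa$ on $[1,\infty)$, keeping $\kappa'>0$, so that $\kappa(t)=t$ for $t\ge2$. Put $g=\kappa(\hat r)$. ∎

For any almost complex structure, the chain rule gives
$$dd^cK(f_1,\dots,f_l)=\sum K_i\,dd^cf_i+\sum K_{ij}\,df_i\wedge d^cf_j.\tag{2}$$
So $K(f_1,\dots,f_l)$ is psh if the $f_i$ are psh and $K$ is convex and nondecreasing in each variable.

Fix two smooth functions on $\mathbb R$:

- a convex $N\ge0$ with $N(t)=\frac52-t$ for $t\le2$ and $N(t)=0$ for $t\ge3$;
- $\zeta:\mathbb R\to[0,1]$ with $\zeta(t)=0$ for $t\le1$ and $\zeta(t)=1$ for $t\ge2$.

## 3. The interpolation lemma

Let $\Omega$ be relatively open in $(\mathbb C_{\mathrm{Re}\ge0})^k$, with standard structures $j$ and $\omega_0$. Let $\Phi:\Omega\to\mathbb R$ satisfy $dd^c\Phi=\omega_0$. Assume that the component $d_i\Phi$ of $d\Phi$ along each factor $\mathbb C_i$ vanishes nowhere. Let $\zeta_1,\dots,\zeta_k:\Omega\to[0,1]$ be smooth, and put
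$$\tau=\prod_i(1-\zeta_i^2).$$

**Lemma 3.** There is a continuous $\delta:\Omega\to(0,1]$, depending only on these data, with the following property.

Let $(W,d\mu)$ be symplectic, and put $\theta=\mu+d^c\Phi$ on $W\times\Omega$. Let $J_0=J_{W,z}\oplus j$ be $d\theta$-compatible, where $J_{W,z}$ may depend on $z\in\Omega$. Let $h:W\times\Omega\to[0,\infty)$ and $\epsilon:\Omega\to(0,\infty)$ be smooth. With norms taken in $g_{J_0}$, assume:

- **(H1)** $d^c_{J_0}h=\mu$ on $\{h\ge\epsilon\}$;
- **(H2)** $\epsilon,|d\epsilon|,|dd^c\epsilon|\le\delta$, and $|\mu|,|dh|\le\delta$ on $\{h\le3\epsilon\}$;
- **(H3)** either $k=1$, or $h$ is independent of $z$.

Then there are a $d\theta$-compatible $J$ and a smooth $J$-psh function $\psi$ such that:

1. $0\le\psi-\Phi-h\le3\epsilon$;
2. $J=J_0$ on $\{h\ge\epsilon\}$, and $z_i$ is $J$-holomorphic wherever $\zeta_i=0$;
3. $\psi=\Phi+h$ and $d^c_J\psi=\theta$ outside $D=\{h\le3\epsilon\}\cap(W\times\operatorname{supp}\tau)$.

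*Homogeneous version.* Suppose a product flow covering $z\mapsto e^{t/2}z$ preserves $J_0$ and the $\zeta_i$, and multiplies $\mu,\Phi,h,\epsilon$ by $e^t$. Then (H2) is needed only over $|z|=1$, and the flow preserves $J$ and multiplies $\psi$ by $e^t$.

*Proof.* All estimates are pointwise. The letter $C$ denotes constants depending only on $k$ and on an upper bound for
$$\Lambda=1+|dd^c\tau|+\sum_i\big(|d\zeta_i|+|d_i\Phi|^{-1}\big).$$
We require $\delta$ to be small in terms of these constants. Since $\Lambda$ is continuous, $\delta$ can be chosen continuous.

Put $\chi=1-\tau$ and $\chi_i=\zeta_i^2\prod_{l<i}(1-\zeta_l^2)$. Then $\chi=\sum\chi_i$ and $\chi\ge\zeta_i^2$, so
$$|d\tau|\le C\sqrt\chi.\tag{3}$$

**The function and the one-form.** Set
$$t=h/\epsilon,\qquad q=\epsilon N(t),\qquad p=N(t)-tN'(t).$$
Then $-1\le N'\le0$, $0\le p\le\frac52$, $0\le q\le\frac52\epsilon$ and $dq=N'dh+p\,d\epsilon$. Define
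$$\psi=\Phi+h+\tau q,\qquad\gamma=\mu-d^c_{J_0}h,\qquad\beta=d^c_{J_0}\psi+\chi\gamma.$$
By (H1), $\gamma$ vanishes unless $h<\epsilon$, and there $1+\tau N'=\chi$. Hence, everywhere,
$$\beta=d^c\Phi+(1+\tau N')\mu+\tau p\,d^c\epsilon+q\,d^c\tau,\tag{4}$$
where $d^c$ of a function on $\Omega$ is taken with $j$. Outside $D$ we have $\psi=\Phi+h$ and $\beta=\theta$.

**The almost complex structure.** We solve $d^c_J\psi=\beta$. Let $V_0$ be the $g_{J_0}$-gradient of $\psi$, and put
$$e=-V_\gamma,\qquad y=V_0+V_\beta=2V_0-\chi e.$$
Let $y_i$ be the orthogonal projection of $y$ to $TW\oplus\mathbb C_i$. By (H3), $e\in TW\oplus\mathbb C_i$ for every $i$. On $\{h\le3\epsilon\}$ we have $|e|\le2\delta$ and $|d\psi-d\Phi|\le C\delta$. So $|y_i|\ge\Lambda^{-1}$ there, for small $\delta$.

Let $\langle\,,\rangle$ be the Hermitian product of $J_0$, complex linear in its first argument. On $\{h\le3\epsilon\}$ define
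$$B_iv=\frac{\langle y_i,v\rangle e+\langle e,v\rangle y_i}{|y_i|^2}-\frac{\langle e,y_i\rangle\langle y_i,v\rangle y_i}{|y_i|^4}.$$
This operator is $J_0$-antilinear and $g_{J_0}$-symmetric, with norm at most $3|e|/|y_i|$. It vanishes on $\mathbb C_l$ for $l\ne i$, and $B_iy=e$.

Put $B=\sum\chi_iB_i$. It vanishes where $h\ge\epsilon$, so it extends smoothly by zero. Also $\|B\|\le C\delta\chi\le\frac12$. Define
$$J=(1-B)J_0(1-B)^{-1}=J_0(1+B)(1-B)^{-1}.$$
Then $J^2=-1$, and $J$ is compatible because $(1+B)(1-B)^{-1}$ is symmetric and positive. Moreover
$$\|J-J_0\|\le C\delta\chi.\tag{5}$$

Since $By=\chi e=V_0-V_\beta$, we have $(1-B)y=2V_\beta$ and $(1+B)y=2V_0$. Hence $JV_\beta=J_0V_0=X_\psi$, which is $d^c_J\psi=\beta$. Where $\zeta_i=0$, the operator $B$ vanishes on $\mathbb C_i$, so $J=j$ on $\mathbb C_i$. This proves conclusions 1–3.

**Positivity.** Where $h>3\epsilon$ we have $d\beta=d\theta$, which is positive. Consider a point with $h\le3\epsilon$. Differentiating (4) gives
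$$d\beta=\omega_0+(1+\tau N')\,d\mu+P+E_1+E_2,$$
where
$$\begin{aligned}
P&=\frac{\tau N''}{\epsilon}(dh-t\,d\epsilon)\wedge(\mu-t\,d^c\epsilon),\\
E_1&=d\tau\wedge(N'\mu+p\,d^c\epsilon)+dq\wedge d^c\tau,\\
E_2&=\tau p\,dd^c\epsilon+q\,dd^c\tau.
\end{aligned}$$
For $v=(v_W,v_\Omega)$ put $\xi=|v_\Omega|$ and $\eta=\sqrt\chi\,|v|$. By (5), $|(Jv)_\Omega-jv_\Omega|\le C\delta\eta$. We evaluate each term on $(v,Jv)$.

- $\omega_0(v,Jv)\ge\xi^2-C\delta\xi\eta$.
- We always have $1+\tau N'\ge\chi$, with equality wherever $J\ne J_0$. So $(1+\tau N')\,d\mu(v,Jv)\ge\chi|v_W|^2-C\delta\eta^2$.
- $P$ vanishes unless $h\ge2\epsilon$. There $J=J_0$ and $\mu-t\,d^c\epsilon=-(dh-t\,d\epsilon)\circ J$. So $P(v,Jv)\ge0$.
- The forms $d\tau$ and $d^c\tau$ are pulled back from $\Omega$ and satisfy (3). The other factors in $E_1$ have norm at most $C\delta$. So $|E_1(v,Jv)|\le C\delta(\xi+\eta)\eta$.
- $E_2$ involves only the $\Omega$-directions, so $|E_2(v,Jv)|\le C\delta\xi(\xi+\eta)$.

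Finally, $\xi^2+\chi|v_W|^2\ge\max(\xi^2,\eta^2)$. Therefore, for small $\delta$,
$$d\beta(v,Jv)\ge\big(\tfrac12-C\delta\big)(\xi^2+\eta^2)\ge0.$$

In the homogeneous case, the flow preserves $V_0,e,y_i,\chi_i$ and rescales the Hermitian product. Such a rescaling does not change $B_i$. So the formulas are equivariant, and the conditions $y_i\neq0$, $\|B\|\le\frac12$ and $d\beta(v,Jv)\ge0$ propagate from $|z|=1$. ∎

## 4. Proof of Theorem A

We first construct a function and a primitive of $\omega$ that split near every corner. They are arranged so that the sets where (1) may be obstructed, for the different corners, are pairwise disjoint. We then apply Lemma 3 near each of these sets.

### Step 1. A split Lyapunov function

On $N_S$ put $\mu_S=\lambda+\sum_{i\in S}I_i\,dR_i$, so that $d\mu_S=\omega_{F_S}$. Near infinity, $\lambda(\partial_{I_i})=ZR_i=0$ and $\lambda(\partial_{R_i})=-ZI_i=-I_i$. By Cartan's formula, $\mu_S$ is therefore locally pulled back from $F_S$ near infinity.

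Let $S\ne\emptyset$ and take $\ell$ large. Over each component $E$ of $\{|I_S|>\ell\}\subset\mathbb S^S$, the form $\mu_S$ is the pullback of a form $\mu_E$ on $F_S$. Its Liouville field $Z_E$ satisfies
$$Z=Z_E+\sum_{i\in S}I_i\partial_{I_i}\quad\text{on }F_S\times E.$$
In particular, $Z_ER_j=0$ on all of $F_S\cap N_j$ for $j\notin S$. Outside a compact subset of $F_S$ we have $\mu_E=\lambda|_{F_S}$ and $Z_E=Z|_{F_S}$. Lemma 2 thus gives a Lyapunov function $g_E$ on $F_S$, equal to $r|_{F_S}$ near infinity.

Use $g_E$ over each $E$, and use $r|_{F_S}$ wherever the $F_S$-coordinate lies outside a large compact set. These pullbacks fit together to a function $g_S$, defined on $N_S$ near infinity. It is locally independent of $z_S$ and Lyapunov for $Z$. Put $g_\emptyset=r$.

Choose $\rho:[0,a]\to[0,1]$ equal to $1$ on $[0,\frac{3a}4]$ and to $0$ near $a$. Extend $\rho(R_i)$ by zero outside $N_i$. The functions
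$$\rho_T=\prod_{i\in T}\rho(R_i)\prod_{j\notin T}(1-\rho(R_j))$$
form a partition of unity that is $Z$-invariant near infinity. Near infinity, define
$$\psi_0=\sum_T\rho_T\big(g_T+\tfrac12|I_T|^2\big).$$
Each $g_T+\frac12|I_T|^2$ tends to infinity at infinity in $N_T$, so $\psi_0$ does so in $M$.

Let $N_S'=\{R_i<\frac{3a}4\text{ for all }i\in S\}$. On $N_S'$,
$$k_S:=\psi_0-\tfrac12|I_S|^2=\sum_{T\supset S}\rho_T\big(g_T+\tfrac12|I_{T\setminus S}|^2\big).\tag{6}$$
This function is locally independent of $z_S$ and Lyapunov for $Z$.

Over $E$, the zero set of $k_S$ in $F_S$ is $Z_E$-invariant. To see this, note that each $\rho_T$ is invariant. On $F_S\cap N_T$ we have $Z_E=Z_{E'}+\sum_{j\in T\setminus S}I_j\partial_{I_j}$, where $E'$ is the corresponding component for $T$. This field preserves $\{g_{E'}=0,\ I_{T\setminus S}=0\}$.

### Step 2. Separating the corners

Choose a smooth $b:[0,a]\to[0,\frac14]$ such that:

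- $|b'|\le\frac14$, and $b'<0$ on $[0,\frac a2)$;
- $b=0$ on $[\frac a2,a]$;
- $b$ is a positive multiple of $e^{-R}$ on $[0,\frac a4]$.

Put $b_0=b(\frac a4)$, extend $b(R_i)$ by zero, and define
$$G=-\sum_ib(R_i)\sin I_i,\qquad\theta=\lambda+dG,\qquad\psi_1=\psi_0+\sum_ib(R_i)\cos I_i.$$
After changing it on a compact set, regard $\psi_1$ as a nonnegative exhaustion of $M$. The Liouville field of $\theta$ is
$$Y=Z+\sum_i\big(-b(R_i)\cos I_i\,\partial_{R_i}+b'(R_i)\sin I_i\,\partial_{I_i}\big).$$

Let $\phi(R,I)=\frac12I^2+b(R)\cos I$. Near infinity, for each coordinate $z_i$,
$$\begin{aligned}
\phi&\ge b+\tfrac38I^2,\qquad Z\phi\ge\tfrac34I^2,\\
Y\phi&=-bb'\cos^2I+(I+b'\sin I)(I-b\sin I)\ge|bb'|\cos^2I+\tfrac9{16}I^2.
\end{aligned}\tag{7}$$
So $\phi(z_i)$ is Lyapunov for $Y$. On $\{R\le\frac a4\}$ we have $d\phi\ne0$. There $b'=-b$, which gives
$$d^c\phi=-I\,dR-d(b\sin I),\qquad dd^c\phi=dR\wedge dI.\tag{8}$$

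On $N_S'$ put $\Phi_S=\sum_{i\in S}\phi(z_i)$ and $h_S=\psi_1-\Phi_S$. The following hold near infinity.

**(a)** $h_S$ is locally independent of $z_S$. Where $R_i<\frac a4$ for all $i\in S$, the form $\theta-d^c\Phi_S$ is locally pulled back from $F_S$.

**(b)** $h_S$ is Lyapunov for $Y$, and $h_S\ge b(R_j)$ for all $j\notin S$.

**(c)** $Y\psi_1\ge\psi_1-C$ and $Z\psi_1\ge\psi_1-C$ for a constant $C$.

Statement (a) follows from (6) and (8). For (b) and (c), take $x\in N_S'$ and let $T=\{i:R_i(x)<\frac{3a}4\}$. Near $x$,
$$h_S=k_T+\sum_{j\in T\setminus S}\phi(z_j),\qquad Yk_T=Zk_T.$$
Now apply (7), with $S=\emptyset$ for (c).

### Step 3. Returning to $\lambda$

Put
$$w(t)=\tfrac a{16}(1+t)^{-s},\qquad\sigma=1-\prod_i\zeta\big(R_i/w(\psi_1)-2\big),\qquad\theta'=\lambda+d(\sigma G),$$
where the $i$-th factor is $1$ outside $N_i$. Then $\theta'=\theta$ wherever some $R_i<3w(\psi_1)$, and $\theta'=\lambda$ outside $\bigcup_i\{R_i\le4w(\psi_1)\}$.

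We have $V_{\theta'}=(1-\sigma)Z+\sigma Y-GX_\sigma$. Write $d\sigma=\sigma_0\,d\psi_1+\sum\sigma_i\,dR_i$, where $\sigma_i=O(\psi_1^s)$ is supported in $\{R_i\le\frac a4\}$. On that set, (a), (b) and (7) give $|\partial_{I_i}\psi_1|\le2|I_i|=O(\psi_1^{1/2})$. Therefore
$$X_\sigma\psi_1=\sum_i\sigma_i\,\partial_{I_i}\psi_1=O(\psi_1^{s+1/2}).$$
Since $G$ is bounded and $s<\frac12$, (c) implies
$$V_{\theta'}\psi_1>0\quad\text{near infinity}.\tag{9}$$

We will make $z_i$ holomorphic on the closed set $A_i=\{R_i\le w(\psi_1)\}$.

### Step 4. Local models

Enlarge $\ell$ so that all preceding statements hold on $N_S\cap\{|I_S|>\ell\}$, wherever they apply. Fix $S\ne\emptyset$ and a component $\Omega$ of
$$\{z_S:\ R_i<\tfrac a4\text{ for all }i\in S,\ |I_S|>\ell\}.$$
By (a), on $F_S\times\Omega$ we have
$$\psi_1=h+\Phi_S,\qquad\theta=\mu+d^c\Phi_S,$$
where $h$ is an exhaustion of $F_S$ and $\mu$ is a one-form on $F_S$.

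Put $W=\{h<b_0\}$. By (b), $W$ misses $\{R_j\le\frac a4\}$ for every $j\notin S$. Hence $W$ has no boundary, and **the open sets $W\times\Omega$ for different pairs $(S,\Omega)$ are pairwise disjoint**.

Let $K=\{h=0\}$. It is compact, $dh=0$ on $K$, and $V_\mu h>0$ off $K$. By (b),
$$K=\{k_S=0\}\cap\{b(R_j)=0\text{ for all }j\notin S\}.$$
By Step 1 this set is $Z_E$-invariant, where $E\supset\Omega$. Along $K$ we have $V_\mu=Z_E$. So $K$ is invariant under the flow $\mathrm{fl}^t$ of $V_\mu$.

We apply Lemma 3 with $\Phi=\Phi_S$ and $\zeta_i=\zeta(R_i/w(\Phi_S))$. Let $\delta$ be the resulting function. We must choose $J_{W,z}$ and $\epsilon$.

Take a locally finite partition of unity $\{t_\nu\}$ on $\Omega$ with compact supports, and let $\delta_\nu=\min_{\operatorname{supp}t_\nu}\delta$. On $W\setminus K$ choose a compatible $J^*$ with $d^c_{J^*}h=\mu$. In its metric, $|\mu|^2=|dh|^2=V_\mu h$, which tends to zero at $K$.

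For any compatible $J'$ on $W$, the structure $(\mathrm{fl}^t)^*J'$ is defined and compatible near $K$, and
$$|\mu|^2_{(\mathrm{fl}^t)^*J'}=e^{-t}\,|\mu|^2_{J'}\circ\mathrm{fl}^t.$$
Since $K$ is compact and invariant, we may take $t$ large and extend by Lemma 1 to get a compatible $J_\nu$ on $W$ with $|\mu|<\delta_\nu$ on $K$. Hence there is $0<c_\nu\le b_0/2$ such that $|\mu|,|dh|\le\delta_\nu$ on $\{h\le c_\nu\}$, both for $J_\nu$ and, off $K$, for $J^*$.

Let $\epsilon=\sum\epsilon_\nu t_\nu$. For sufficiently small constants $\epsilon_\nu>0$ we have $\epsilon,|d\epsilon|,|dd^c\epsilon|\le\delta$, and $3\epsilon\le c_\nu$ on $\operatorname{supp}t_\nu$. Define $J_{W,z}$ by averaging $J^*$, with weight $\zeta(2h/\epsilon)$, and the $J_\nu$, with weights $(1-\zeta(2h/\epsilon))t_\nu$.

Then (H1) and (H3) hold. So does (H2), by the metric inequality of Lemma 1 applied to $V_\mu$ and $X_h$. Lemma 3 gives a local pair $(\psi,J)$ on $W\times\Omega$, with exceptional set $D_{S,\Omega}$.

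We record two properties of this pair.

- Since $w(\psi_1)\le w(\Phi_S)$, we have $\zeta_i=0$ on $A_i$. So $z_i$ is holomorphic on $A_i\cap(W\times\Omega)$ for $i\in S$. The other $A_j$ miss $W\times\Omega$.
- On $D_{S,\Omega}$ we have $h\le b_0/2<1$. Hence, for $i\in S$,
$$R_i\le2w(\Phi_S)\le2\sqrt2\,w(\psi_1)<3w(\psi_1).$$
So $\theta'=\theta$ near $D_{S,\Omega}$.

### Step 5. Gluing

Let $M_\infty=\{\psi_1>c\}$. Take $c$ so large that (a), (b) and (9) hold on $M_\infty$, and that every point of $M_\infty\cap N_S'$ with $h_S\le b_0$ has $|I_S|>\ell+1$.

On $D_{S,\Omega}$ we have $h\le b_0/2$ and $R_i\le\frac a8$. It follows that $D=M_\infty\cap\bigcup D_{S,\Omega}$ is closed in $M_\infty$.

Define $(\tilde\psi,\beta)$ on $M_\infty$ to be the local pairs $(\psi,d^c_J\psi)$ near $D$, and $(\psi_1,\theta')$ off $D$. These definitions agree on overlaps. We have $\psi_1\le\tilde\psi\le\psi_1+1$, and $d\beta=\omega$ off $D$.

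We seek a compatible $J$ such that
$$d^c_J\tilde\psi=\beta,\qquad z_i\text{ is holomorphic on }A_i\text{ for all }i.\tag{10}$$
Step 4 solves this near $D$. Let $x\in M_\infty\setminus D$ and $S=\{i:x\in A_i\}$. We work on a neighbourhood of $x$ that misses $D$ and the other $A_j$.

If $S=\emptyset$, then (9) gives a local solution.

If $S\ne\emptyset$, then $h_S(x)>0$. Otherwise $x$ would lie in some $W\times\Omega$ with $h=0$ and $\tau=1$, and hence in $D$. Near $x$ we have $\beta=\theta$, and $Yh_S>0$ by (b). By (a), we can solve $d^ch_S=\theta-d^c\Phi_S$ locally on $F_S$ and take the direct sum with $j$.

On $\{\psi_1<c+1\}$, choose also local product structures that satisfy only the holomorphicity conditions. Glue all these structures by Lemma 1. The result $J$ is compatible on $M$ and makes $z_i$ holomorphic on $A_i$.

On $\{\psi_1>c+1\}$ it satisfies (10), and at points of $D$ it equals the local model. Hence $d\beta(v,Jv)\ge0$ there: on $D$ by Lemma 3, and off $D$ because $d\beta=\omega$.

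Finally put $\psi=\tilde\psi+N(\tilde\psi-c-1)$. This is constant on $\{c<\psi_1\le c+2\}$, and we extend it to $M$ by that constant. By (2) it is a psh exhaustion. We have $\psi\ge\max(1,\psi_1)$ everywhere, and $\psi=\tilde\psi\le1+\psi_1$ near infinity. Thus
$$\tfrac a{32}\psi^{-s}\le w(\psi_1)\ \text{ everywhere},\qquad4w(\psi_1)\le\tfrac a4\psi^{-s}\ \text{ near infinity}.$$
Outside the collars, $\psi=\psi_0=r$ near infinity. This proves Theorem A. ∎

## 5. Proof of Theorem B

Put $\mu_\pm=\lambda_F+df_\pm$, and let $r_F$ be a positive exhaustion of $F$ that is linear at infinity. Lemma 2 gives homogeneous functions $r_\pm$ for $\mu_\pm$. For large $c_0$, outside $F_0=\{r_F\le c_0\}$ we have $f=0$, $\mu_+=\mu_-$ and $r_+=r_-=r_F$.

On $F\setminus F_0$ choose a flow-invariant compatible structure with $d^cr_F=\lambda_F$. Extend it to $J^\pm$ on $\{r_\pm>0\}$ by invariance under the flow $\mathrm{fl}_\pm$ of $V_{\mu_\pm}$. Let $J_F^\pm$ be compatible on all of $F$ and equal to $J^\pm$ on $\{r_\pm\ge\frac12\}$.

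**The models.** Fix a small $a\le\frac14$. Choose a smooth nondecreasing $m>0$ that is constant near $0$ and satisfies $m(t)=t$ for $t\ge\frac12$. Let $\Omega=\mathbb C_{\mathrm{Re}\ge0}\setminus\{0\}$. For $0<\epsilon_0<1$, set
$$\Phi=\tfrac14|z|^2,\qquad\zeta_1=\zeta\big(R/(a\sqrt\Phi)\big),\qquad\epsilon=\epsilon_0\Phi,$$
$$h=\epsilon\,m(r_\pm/\epsilon),\qquad J_{F,z}=\big(\mathrm{fl}_\pm^{\log\epsilon(z)}\big)_*J_F^\pm.$$
Note that $d^c\Phi=\frac12(R\,dI-I\,dR)$. With $(W,\mu)=(F,\mu_\pm)$, these data are homogeneous in the sense of Lemma 3. Condition (H3) holds since $k=1$. On $\{r_\pm\ge\epsilon/2\}$ we have $h=r_\pm$ and $J_{F,z}=J^\pm$, which gives (H1).

To check (H2), pull back by $\mathrm{fl}_\pm^{\log\epsilon}$. The set $\{h\le3\epsilon\}$ becomes the compact set $\{r_\pm\le3\}$. The fibre metric, $\mu_\pm$ and $h$ become $\epsilon g_{J_F^\pm}$, $\epsilon\mu_\pm$ and $\epsilon\,m(r_\pm)$. So $\mu_\pm$ and the fibre component of $dh$ have norm $O(\sqrt\epsilon)$ on this set. The base component of $dh$ is $(m-tm')\,d\epsilon$, where $t=r_\pm/\epsilon\le3$. Hence (H2) holds over $|z|=1$ for small $\epsilon_0$.

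Lemma 3 gives invariant structures $J_\pm$ and positive homogeneous psh functions $\psi_\pm$ on $F\times\Omega$. They satisfy $d^c\psi_\pm=\mu_\pm+d^c\Phi$ where $R>2a\sqrt\Phi$. Where $r_\pm>3\epsilon$ they equal $J^\pm\oplus j$ and $\Phi+r_\pm$, so they extend smoothly to $\{z=0,\ r_\pm>0\}$.

**Joining the models.** Put $\varrho=\Phi+r_\pm$ on $\{\pm I\ge0\}$, and
$$Q_t=\{\varrho>c,\ R<t\sqrt\varrho\}\qquad(0<t\le4a).$$
At points of $Q_{4a}$ over $F_0$ we have
$$I^2=4\Phi-R^2\ge4(\varrho-c_0)-\varrho>3c-4c_0.$$
So for large $c$, independent of $a$, the function $\varrho$ is well defined on $Q_{4a}$, and the Liouville form of (N2) equals $\mu_\pm+d^c\Phi$ on $Q_{4a}\cap\{\pm I\ge0\}$.

Thus $\varrho$ is homogeneous there. Near infinity the $Q_t$ are cylindrical neighbourhoods of the boundary, and they shrink to it as $t\to0$. Take $a$ so small that $Q_{4a}$ lies in the chart of (N2) and in $U$.

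On $Q_{4a}\cap\{I=0\}$ the fibre coordinate lies outside $F_0$. Also $\Phi<\varrho/4$ there, so $r_\pm>3\Phi\ge3\epsilon$. The two models therefore agree near this set, and define a smooth pair $(\psi,J)$ on $Q_{4a}$.

The projection $\pi$ is holomorphic on $Q_{a/2}$. Indeed, at a point of this set either $r_\pm\ge\epsilon$, so that $J=J_0$, or $\varrho<2\Phi$, so that $R<a\sqrt\Phi$ and $\zeta_1=0$.

**Extension to $M$.** Near infinity, choose an invariant cutoff $\sigma$ equal to $1$ on $Q_{3a}$ and supported in $Q_{4a}$. Put $\tilde\psi=\sigma\psi+(1-\sigma)r$. Then $Z\tilde\psi=\tilde\psi>0$, so there is an invariant compatible $J'$ with $d^c_{J'}\tilde\psi=\lambda$.

Average $J$ and $J'$, giving $J$ an invariant weight equal to $1$ on $Q_{5a/2}$ and supported in $Q_{3a}$. The result equals $J$ on $Q_{5a/2}$. By Lemma 1 it satisfies $d^c\tilde\psi=\lambda$ outside $\overline{Q_{2a}}$. Hence $\tilde\psi$ is psh near infinity.

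Extend the structure over the remaining compact set by Lemma 1, keeping $\pi$ holomorphic near $\partial M$. For large $c_1$, the function $\tilde\psi+N(\tilde\psi-c_1)$, extended by a constant, is the required exhaustion. ∎

## 6. The maximum principle

**Proof of the Corollary.** Choose $c_2$ with $e^{3-c_2-t}<\frac a{32}t^{-s}$ for all $t\ge1$. On $N_i\cap\operatorname{Int}M$ put $u_i=-\log R_i-c_2$. Define
$$\Psi_0=\psi,\qquad\Psi_i=\Psi_{i-1}+N(\Psi_{i-1}-u_i),\qquad\Psi=\Psi_m.$$
Since $\Psi_{i-1}\ge\psi$, the $i$-th correction is supported in $\{R_i\le e^{3-c_2-\psi}\}$, and it extends by zero. Near this set $z_i$ is holomorphic, so $u_i$ is psh.

The function $(x,y)\mapsto x+N(x-y)$ is convex, nondecreasing in each variable, and at least $\max(x,y)$. So $\Psi$ is psh by (2). It dominates $\psi$ and every $u_i$, so it exhausts $\operatorname{Int}M$.

Let $L$ be a cylindrical Lagrangian. Each $R_i$ has a positive lower bound on $L\cap N_i$, because $L$ misses $\partial M$ and $ZR_i=0$ near infinity. As $s>0$, Theorem A(3) gives $d^c\Psi=d^c\psi=\lambda$ near $L$, outside a compact subset of $L$.

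Choose $c$ so that $d^c\Psi|_{L_j}=\lambda|_{L_j}=0$ on $\{\Psi>c\}$ for all $j$. Suppose the subharmonic function $\Psi\circ u$ exceeds $\max(c,c')$. Then it attains its maximum. At a boundary maximum with outward normal $\nu$,
$$d(\Psi\circ u)(\nu)=d^c\Psi\big(du(j\nu)\big)=0.$$
By the strong maximum principle and Hopf's lemma, $\Psi\circ u$ is constant.

If $\Sigma$ is noncompact, this contradicts the bound by $c'$. If $\Sigma$ is compact, then $\int_\Sigma u^*\omega=\int_{\partial\Sigma}u^*\lambda=0$, so $u$ is constant. This is again a contradiction. ∎

In Theorem B, the same argument bounds $\psi\circ u$ for curves with boundary on cylindrical Lagrangians that miss $U$. Any finite collection of cylindrical Lagrangians misses a sufficiently small $U$.

**A contractible class.** In both theorems the construction has the following form near $\operatorname{supp}d\psi$. We have $\psi=\kappa(\tilde\psi)$ with $\kappa$ convex and nondecreasing, and $d^c_J\tilde\psi=\beta$. Moreover $d\beta=\omega$ outside the exceptional set $D$ of the local models.

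Let $\mathcal J$ be the space of compatible $J'$, cylindrical in the case of Theorem B, such that:

- $d^c_{J'}\psi=d^c_J\psi$;
- the projections are $J'$-holomorphic on the same neighbourhoods;
- $J'=J$ on $D\cap\operatorname{supp}d\psi$.

Averaging with $J$ contracts $\mathcal J$, by Lemma 1. For every $J'\in\mathcal J$, the form
$$dd^c\psi=\kappa''d\tilde\psi\wedge\beta+\kappa'd\beta$$
is nonnegative on $J'$-complex lines. Indeed, $\beta=d^c_{J'}\tilde\psi$ where $\kappa'>0$, and $\kappa''=0$ where $\kappa'=0$.

The forms $d^c\psi$ and $d^c\Psi$ do not depend on $J'\in\mathcal J$. So the maximum principles above also hold for domain-dependent families in $\mathcal J$.

By increasing the final cutoff level, we can make $\psi$ constant near any prescribed compact set. On that set the only constraint on a compatible $J'$ is holomorphicity of the projections.

## 7. Proof of Theorem C

In parts 1 and 2, identify $F$ with the fibre of the projection over $\sqrt{-1}\,T$. Take $T$ so large that the hypotheses near infinity hold along the whole fibre. This fibre is a properly embedded $J$-complex submanifold.

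**Part 1.** Put $h=r-\frac14|\pi|^2$. Near the fibre, $d^ch=\mu_+$. Since $J$ preserves the product splitting, $dh=\mu_+\circ J$ vanishes in the $\mathbb C$-direction. Hence $V_{\mu_+}h=Zh=h$. By (1), on $F$,
$$V_{\mu_+}=\nabla h,\qquad|\nabla h|^2=h.$$

Let $A$ be the Hessian endomorphism of $h$ at a critical point. Differentiating the second identity twice gives $2A^2=A$, so every eigenvalue is $0$ or $\frac12$. On the other hand,
$$\operatorname{tr}A=\operatorname{div}V_{\mu_+}=n-1=\tfrac12\dim F.$$
So every eigenvalue is $\frac12$. Thus $h$ is an exhaustion of $F$ whose critical points are all nondegenerate minima. By Morse theory, every component of $F$ is diffeomorphic to $\mathbb R^{2n-2}$.

In particular, no such $J$ exists on $T^*Q$ when $\partial Q\neq\emptyset$ and $\dim Q\ge2$, since then $F=T^*\partial Q$.

**Part 2.** The exhaustion restricts to a strictly psh exhaustion of $F$. Perturb it, in the strong $C^2$ topology, to a strictly psh Morse exhaustion $h$. We use the classical index argument (see [CE]). At a critical point,
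$$\operatorname{Hess}h(v,v)+\operatorname{Hess}h(Jv,Jv)=dd^ch(v,Jv)>0\qquad(v\neq0).$$
So a negative subspace contains no complex line, and the index is at most $n-1$. Hence $H_k(F)=0$ for $k>n-1$.

McDuff [M] constructed a connected four-dimensional Liouville domain with disconnected boundary. Its completion $F$ has $H_3(F)\ne0$. The sectors $F\times\mathbb C_{\mathrm{Re}\ge0}$ and $F\times T^*[0,1]$ are the required examples.

**Part 3.** The form $\lambda$ vanishes at every point of the zero section. So $d\Psi=\lambda\circ J$ vanishes there near $\partial M$. Thus $\Psi$ is constant along a path in the zero section tending to $\partial Q$, and it cannot blow up along $\partial M$. ∎
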